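\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\LE}{L[\vec E]}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\res}{{\restriction}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\ot}{\mathrm{o.t.}}
\newcommand{\lift}{\mathit{lift}}
\newcommand{\hull}{\mathit{hull}}
\newcommand{\hd}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\done}[1]{\ \ $\blacksquare$ {\tiny\ \ #1}\par\bigskip}

\begin{document}

\title{A short proof that $\square_{\kappa,<\omega}$ holds in $L[\vec E]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
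\maketitle

\hd{Definition 0.}
Let $\kappa$ be an infinite cardinal and let $\Gamma$ be club in $\kappa^+$.
A $\square_{\kappa,<\omega}(\Gamma)$ sequence assigns a set $\cF_\nu$ to each
$\nu\in\lim(\Gamma)$ in such a way that
\begin{itemize}
\item[(1)] $\cF_\nu$ is finite and non-empty;
\item[(2)] each $C\in\cF_\nu$ is a club subset of $\nu$, with
$C\subseteq\Gamma$ and $\ot(C)\le\kappa$;
\item[(3)] if $C\in\cF_\nu$ and $\lambda\in\lim(C)$, then
$C\cap\lambda\in\cF_\lambda$.
\end{itemize}
Here $\lim(D)$ is the set of non-zero $\lambda<\sup D$ with
$\sup(D\cap\lambda)=\lambda$. The principle $\square_{\kappa,<\omega}$ says
that such a sequence exists for $\Gamma=(\kappa,\kappa^+)$. Any other club
serves equally well, since the order isomorphism between two clubs is
continuous.

\bigskip

Jensen \cite{J} proved that $\square_\kappa$ holds in $L$ by taking hulls of
collapsing levels. In the models $\LE$ of Mitchell and Steel \cite{MiSt}, such
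a hull can fail to be a premouse when the last extender of the collapsing level
has critical point $\mu<\kappa$. Schimmerling \cite{Sch1} met this problem by
using the extender to lift a club subset of $\mu^+$. In \cite{Sch2} he showed
that the lifted clubs can be organized into finite families, and so proved
Theorem 1 below. (See \cite{Sch3} for the journal version. Our references are
to the numbering of \cite{Sch2}.) Later, Schimmerling and Zeman \cite{SchZ}
obtained a stronger conclusion for Jensen's extender models: $\square_\kappa$
holds unless $\kappa$ is subcompact. Their longer argument develops the fine
structure of protomice and selects canonical divisors.

We give a short proof of Theorem 1. It uses Schimmerling's lifted clubs, and
adds two observations.

The first is that finiteness need only be checked at points of cofinality
$\omega$. At those points, the lifted structure is an ordinary $\Sigma_1$ hull
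of a coding structure, so it automatically codes a premouse. This removes the
fine structural ultrapowers, the structures that violate the initial segment
condition, and their scalings (1.3, 1.4 and 1.10 of \cite{Sch2}).

The second is that the critical point $\mu$ is one of the finitely many places
where a certain non-increasing ordinal function decreases. Similar functions
occur in 1.10 and 1.18 of \cite{Sch2}, where it is used that they have finitely
many values. Knowing that a decrease happens exactly at $\mu$ removes both the
analysis of switching ordinals (1.5--1.9 and 1.22--1.24 there) and the
recursive amalgamation of clubs (1.17--1.21 there).

The other ideas are not new. The use of Dodd solidity to see that a lifted
structure is sound comes from \cite{Sch1} and \cite{Sch2}. Lemma 1.6 is
Jensen's argument, which was adapted to these models in \S2 of \cite{Sch1}. It
is quoted without proof in \cite{Sch2}, but we prove it, so that no result
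about square is assumed. Lemmas 1.3 and 1.4 are standard fine structure, and
the arguments for Lemmas 1.1 and 1.7(b) are of familiar kinds. Lemma 1.7(a) is
the known relation between the Dodd projectum and the first projectum; compare
\cite[2.11]{A}.

\hd{Theorem 1 (Schimmerling).}
If $\LE$ is a $1$-small weasel and each of its levels is iterable, then
$\LE\models\square_{\kappa,<\omega}$ for every infinite cardinal $\kappa$ of
$\LE$.

\hd{Proof of Theorem 1.}
We argue inside $\LE$, and begin with the reduction to countable cofinality.

\hd{Lemma 1.1.}
Let $\Gamma$ be club in $\kappa^+$, and let $\cD_\lambda$ be a finite set for
each $\lambda<\kappa^+$. Suppose that every $\nu\in\lim(\Gamma)$ of uncountable
cofinality has a cofinal subset $D_\nu$ with $\ot(D_\nu)\le\kappa$, such that
$D_\nu\cap\lambda\in\cD_\lambda$ for all sufficiently large
$\lambda\in\lim(D_\nu)$ of cofinality $\omega$. Then $\square_{\kappa,<\omega}$
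holds.

\hd{Proof of 1.1.}
For $D\subseteq\kappa^+$, put
\begin{align*}
b(D)&=\sup\{\lambda\in\lim(D)\mid\cf(\lambda)=\omega\text{ and }
D\cap\lambda\notin\cD_\lambda\},\\
D^*&=\{\lambda\in\Gamma\cap\lim(D)\mid\lambda>b(D)\}.
\end{align*}
Since $b(D_\nu)<\nu$, the set $D_\nu^*$ is club in $\nu$, and its order type is
at most $\kappa$. For $\lambda\in\lim(\Gamma)$, let $\cF_\lambda$ consist of
those sets $D_\nu^*\cap\lambda$ that are cofinal in $\lambda$. Clauses (2) and
(3) of Definition 0 are immediate.

Suppose that $\cf(\lambda)=\omega$ and $\lambda\in\lim(D_\nu^*)$. Then
$\lambda>b(D_\nu)$, so the set $D=D_\nu\cap\lambda$ belongs to $\cD_\lambda$
and $b(D)=b(D_\nu)$. Hence $D_\nu^*\cap\lambda=D^*$. So $\cF_\lambda$ is
finite.

Suppose that $\cf(\lambda)>\omega$ and that $C_i$, for $i<\omega$, are distinct
members of $\cF_\lambda$. The $C_i$ have arbitrarily large common limit points
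$\lambda'<\lambda$ of cofinality $\omega$. For large $\lambda'$, the sets
$C_i\cap\lambda'$ are distinct members of $\cF_{\lambda'}$, which is
impossible. So again $\cF_\lambda$ is finite.

If $\cF_\lambda$ is empty, then $\cf(\lambda)=\omega$, and we add to it one
cofinal subset of $\Gamma\cap\lambda$ of order type $\omega$.
\done{Lemma 1.1}

For $\kappa=\omega$ the hypothesis of Lemma 1.1 is vacuous. From now on,
$\kappa$ ranges over uncountable cardinals.

Our fine structure is that of \cite{MiSt} and \cite{St}. We write $J_\beta$ for
the level of $\LE$ of height $\beta$ without its last extender, and $\gen(F)$
for the natural length of an extender $F$. The \emph{type} of a premouse is one
of passive, I, II and III. If $\cM$ is $n$-sound, then $\cA_n(\cM)$ is its
$\Sigma_n$ coding structure, an amenable $J$-structure of height $\rho_n(\cM)$.
In particular, $\cA_0(\cM)$ is the squash of $\cM$ in the type III case, and is
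otherwise $\cM$ with the usual constants and the amenable code for its last
extender. The projectum $\rho_{n+1}$, the parameter $p_{n+1}$, and the
$(n+1)$-soundness of $\cM$ are $\rho_1$, $p_1$, and $1$-soundness for
$\cA_n(\cM)$. If $\kappa$ is the largest cardinal of a structure, then its
$\kappa^+$ is understood to be its height.

We write $\Hull_1^\cA$ for the uncollapsed $\Sigma_1$ hull. For finite $r$, the
theory $\Th_1^\cA(\xi,r)$ is the set of pairs $(\varphi,a)$ such that $\varphi$
is $\Sigma_1$, $a\in\xi^{<\omega}$, and $\cA\models\varphi[a,r]$. The
\emph{witnesses} for a finite set of ordinals $q$ over $\cA$ are the theories
$\Th_1^\cA(\xi,q-(\xi+1))$ for $\xi\in q$. Every level of $\LE$ is sound, so
its coding structures contain the witnesses for their standard parameters.

Let $\cA\res\gamma$ be the restriction of $\cA$ to the level $S_\gamma$ of its
auxiliary hierarchy. The \emph{stage} of a true statement
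$\exists z\,\theta$, with $\theta$ in $\Sigma_0$, is the least $\gamma$ such
that some $z\in S_\gamma$ satisfies $\theta$. If $\sigma:\cB\to\cA$ is a
$\Sigma_0$-elementary map of amenable $J$-structures and $\varphi$ is
$\Sigma_1$, then
\[
\cB\models\varphi[x]\iff
\varphi[\sigma(x)]\text{ holds in $\cA$ with stage below }
\sup\sigma[\OR^\cB]. \tag{$*$}
\]

We quote three general facts. An embedding of $n$-sound premice is called
\emph{$n$-lifting} if it preserves $r\Sigma_{n+1}$ statements upwards. For
$n=0$, this just means that it is $\Sigma_0$-elementary between the structures
$\cA_0$.

\begin{itemize}
\item[(A)] \emph{Downward extension} (\cite[\S\S2--3]{MiSt}; see also
\cite{SZ}). Let $\cM$ be an $n$-sound premouse, $\cB$ an amenable
$J$-structure, and $\sigma:\cB\to\cA_n(\cM)$ a $\Sigma_0$-elementary map. If
$n\ge1$, or if $\sigma$ is $\Sigma_1$-elementary, then $\cB=\cA_n(\cH)$ for an
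$n$-sound premouse $\cH$ of the same type as $\cM$, and $\sigma$ extends to an
$n$-lifting embedding of $\cH$ into $\cM$. If $n=0$ and $\cM$ has type I or II,
then this conclusion holds if and only if $\cB$ satisfies the $rQ$ sentence
describing that type. The sentence has the form
\[
\forall x\ \forall\theta<\dot\mu^+\ \exists y\supseteq x\ \exists\theta'\,
\bigl(\theta\le\theta'<\dot\mu^+\wedge\psi(y,\theta')\bigr), \tag{Q}
\]
where $\psi$ is $\Sigma_1$ and $\dot\mu$ names the critical point of the last
extender.

\item[(B)] \emph{Condensation} (\cite[5.2]{S1}, restated as \cite[1.1]{S2};
compare \cite[8.2]{MiSt} and \cite[2.8]{Sch1}). Let $\cM$ be a level of $\LE$,
and let $\cH$ be an $(n+1)$-sound premouse with
$\rho_{n+1}(\cH)=\kappa<\rho_n(\cH)$. If there is an $n$-lifting embedding of
$\cH$ into $\cM$ that is the identity on $\kappa$, then $\cH$ is an initial
segment of $\cM$. (The other alternatives in the cited theorem do not arise,
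because $\cM$ is sound and $\kappa$ is a cardinal.)

\item[(C)] \emph{Dodd solidity} (Steel; see \cite[3.2]{Sch1} and \cite{S2}).
Let $F=E_\beta$ have type II, with Dodd parameter $s$ and Dodd projectum
$\tau$. Then $F\res(\xi\cup(s-(\xi+1)))\in J_\beta$ for each $\xi\in s$. From
the definitions of $s$ and $\tau$ we need only that $s\subseteq\beta$ is
finite, that $\tau$ is a limit ordinal, and that $\tau$ is the least ordinal
$\ge(\crit(F)^+)^{J_\beta}$ for which $\tau\cup s$ generates $F$.
\end{itemize}

Iterability enters only through (B), (C), and the wellfoundedness of
ultrapowers by extenders from $\vec E$. Call $X\prec_{\Sigma_0}\cA_n(\cM)$
\emph{decodable} if the inverse of its transitive collapse satisfies the
conclusion of (A).

\hd{Definition 1.2.}
For $\kappa<\lambda<\kappa^+$, let $\cN_\lambda$ be the first level of height
at least $\lambda$ with $\rho_\omega=\kappa$. Let $\Lambda_\kappa$ be the set
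of such $\lambda$ with $(\kappa^+)^{\cN_\lambda}=\lambda$ and
$\rho_0(\cN_\lambda)>\kappa$. For $\lambda\in\Lambda_\kappa$, let
$n=n(\lambda)$ be given by
$\rho_{n+1}(\cN_\lambda)=\kappa<\rho_n(\cN_\lambda)$, and put
\[
\cA_\lambda=\cA_n(\cN_\lambda),\qquad p_\lambda=p_{n+1}(\cN_\lambda).
\]
Let $\Gamma_\kappa$ be the club of $\nu\in(\kappa,\kappa^+)$ with
$J_\nu\prec J_{\kappa^+}$. Put $\nu\in\Gamma_\kappa$ into $\Gamma^\kappa_\lift$
if $\cN_\nu$ has a last extender $F$ with $\crit(F)<\kappa$, and either
\begin{itemize}
\item[(a)] $\gen(F)=\kappa$, or
\item[(b)] $\cN_\nu$ has type II and $\rho_1(\cN_\nu)=\kappa$.
\end{itemize}
Let $\Gamma^\kappa_\hull=\Gamma_\kappa-\Gamma^\kappa_\lift$.

\bigskip

For $\lambda\in\Lambda_\kappa$ we have
$\cA_\lambda=\Hull_1^{\cA_\lambda}(\kappa\cup p_\lambda)$ and
$(\kappa^+)^{\cA_\lambda}=\lambda$. If $\nu\in\Gamma_\kappa$, then
$(\kappa^+)^{\cN_\nu}=\nu$. If moreover $\cN_\nu$ has a last extender $F$, then
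$\gen(F)\ge\kappa$, since $\cN_\nu$ has no cardinals above $\gen(F)$. It
follows that $\Gamma^\kappa_\hull\subseteq\Lambda_\kappa$. It also follows that
$\crit(F)\ge\kappa$ whenever $\nu\in\Gamma^\kappa_\hull$, $n(\nu)=0$, and
$\cN_\nu$ has type I or II.

\hd{Lemma 1.3.}
If $\lambda\in\Lambda_\kappa$, then $\lambda$ and the height of $\cA_\lambda$
have the same cofinality.

\hd{Proof of 1.3.}
The canonical $\Sigma_1$ Skolem function, with parameter $p_\lambda$, is a
partial map $h$ from $\omega\times\kappa^{<\omega}$ onto $\cA_\lambda$. Let
$h_\gamma\subseteq S_\gamma$ be the part of $h$ that is verified in
$\cA_\lambda\res\gamma$. By amenability, $h_\gamma\in\cA_\lambda$. Since
$\lambda$ is either regular in $\cA_\lambda$ or equal to its height,
$\sup(\lambda\cap\ran(h_\gamma))<\lambda$. These suprema are non-decreasing in
$\gamma$ and cofinal in $\lambda$.
\done{Lemma 1.3}

For a set $X$, let $\ell(X)$ be the strict supremum of the ordinals $\eta$ such
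that $X$ contains a map of $\kappa$ onto $\eta$.

\hd{Lemma 1.4.}
Let $\cM$ be a level of $\LE$, let $\cA=\cA_n(\cM)$, and let $q$ be a finite
set of ordinals $\ge\kappa$. Suppose that $X\prec_{\Sigma_0}\cA$ is decodable,
that $(\kappa+1)\cup q\subseteq X=\Hull_1^X(\kappa\cup q)$, and that the
witnesses for $q$ over $\cA$ belong to $X$. Put $\lambda=\ell(X)$. Then
$\lambda\in\Lambda_\kappa$, $n(\lambda)=n$, the level $\cN_\lambda$ has the
type of $\cM$, and $(X,q)\cong(\cA_\lambda,p_\lambda)$.

\hd{Proof of 1.4.}
Let $\sigma:\cB=\cA_n(\cH)\to\cA$ invert the collapse of $X$, with
$\sigma(\bar q)=q$. Then $\lambda=(\kappa^+)^\cB$. Since $\kappa\cup\bar q$
generates $\cB$, we have $\Th_1^\cB(\kappa,\bar q)\notin\cB$. Every bounded
subset of $\kappa$ lies in $J_\kappa\subseteq\cB$. So $\rho_1(\cB)=\kappa$.

Let $t$ be a witness for $\bar q$ over $\cB$, and let $\sigma(w)$ be the
corresponding witness for $q$ over $\cA$. Prewellorder the statements in $w$ by
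the stages of their images. By $(*)$, $t$ is an initial segment of $w$. The
comparison of the stages of two true $\Sigma_1$ statements is itself a
$\Sigma_1$ statement, so the prewellorder can be read off from $w$ inside
$\cB$. As $t$ is either $w$ or the set of strict predecessors of a member of
$w$, we get $t\in\cB$.

If $q'<_{\mathrm{lex}}\bar q$, then $\Th_1^\cB(\kappa,q')$ is computed from one
of these witnesses, and so belongs to $\cB$. Therefore $\bar q=p_1(\cB)$, and
$\cH$ is $(n+1)$-sound. By (B), $\cH$ is a level of $\LE$. It projects to
$\kappa$ and $(\kappa^+)^\cH=\lambda$, so $\cH=\cN_\lambda$.
\done{Lemma 1.4}

We dispose of $\Gamma^\kappa_\hull$ by Jensen's method.

\hd{Definition 1.5.}
For $\nu\in\Lambda_\kappa$, let $T_\nu$ be
$\Th_1^{\cA_\nu}(\kappa,\langle\kappa,p_\nu\rangle)$, coded in a fixed way as a
subset of $\kappa$. Let $B_\nu$ be the set of $\lambda\in\Lambda_\kappa$ such
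that $n(\lambda)=n(\nu)$, the levels $\cN_\lambda$ and $\cN_\nu$ have the same
type, and $T_\lambda\subsetneq T_\nu$. For $\lambda\in B_\nu$, put
$m_\nu(\lambda)=\min(T_\nu-T_\lambda)$. Let
\[
R_\nu=\{\lambda\in B_\nu\mid m_\nu(\lambda')<m_\nu(\lambda)
\text{ for all }\lambda'\in B_\nu\cap\lambda\}.
\]

\hd{Lemma 1.6.}
Suppose that $\nu\in\Gamma^\kappa_\hull$ and $\cf(\nu)>\omega$. Then $R_\nu$ is
a cofinal subset of $\nu$ of order type at most $\kappa$. All sufficiently
large $\lambda\in\lim(R_\nu)$ belong to $\Lambda_\kappa$ and satisfy
$R_\lambda=R_\nu\cap\lambda$.

\hd{Proof of 1.6.}
Write $\cN$, $n$, $\cA$, $p$ for $\cN_\nu$, $n(\nu)$, $\cA_\nu$, $p_\nu$. If
$\cN$ is active, let $F$ be its last extender and let
$\zeta=(\crit(F)^+)^\cN$.

For $\lambda\in B_\nu$, matching the values of Skolem terms gives a
$\Sigma_0$-elementary map of $\cA_\lambda$ into $\cA$. It fixes $\kappa+1$
pointwise and sends $p_\lambda$ to $p$. Call its range $X^\lambda$. Then
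$\lambda=\ell(X^\lambda)\le\nu$, and so $\lambda<\nu$. By $(*)$, $T_\lambda$ is
an initial segment of $T_\nu$ in the order of stages. So the theories
$T_\lambda$, for $\lambda\in B_\nu$, are linearly ordered by inclusion. The
same remarks apply to any member of $\Lambda_\kappa$ in place of $\nu$. Hence
$T_\lambda$ and $X^\lambda$ increase with $\lambda\in B_\nu$, and
$B_\lambda=B_\nu\cap\lambda$.

Say that $X\prec_{\Sigma_0}\cA$ is \emph{suitable} if the following hold.
\begin{itemize}
\item[(i)] $(\kappa+1)\cup p\subseteq X$, and the witnesses for $p$ belong to
$X$. If $n=0$ and $\cN$ is active, then also $J_\zeta\in X$.
\item[(ii)] $X$ collapses to an amenable $J$-structure, and
$X=\Hull_1^X(\kappa\cup p)$.
\item[(iii)] If $n=0$ and $\cN$ has type I or II, then $X$ satisfies (Q).
\item[(iv)] If $n=0$ and $\cN$ has type III, then cofinally many ordinals of
$X$ are generators of $F$.
\end{itemize}
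The purpose of $J_\zeta\in X$ is to make ``$\theta<\dot\mu^+$'' and ``$\theta$
is a generator of $F$'' absolute between $X$ and $\cA$.

A suitable $X$ is decodable. This is immediate from (A) if $n\ge1$ or $\cN$ has
type I or II. In the remaining cases, let $\gamma=\sup(X\cap\OR)$. By $(*)$,
$X\prec_{\Sigma_1}\cA\res\gamma$. So by (A) it is enough that
$\cA\res\gamma=\cA_0(\cP)$ for a premouse $\cP$ of the same type as $\cN$. This
is clear if $\cN$ is passive. If $\cN$ has type III, then $\gamma$ is a limit
of generators, and the initial segment condition provides a premouse $\cP$
whose last extender is the trivial completion of $F\res\gamma$.

By Lemma 1.4, if $X$ is suitable and $\lambda=\ell(X)<\nu$, then
$\lambda\in B_\nu$ and $X=X^\lambda$.

\hd{Claim.}
$B_\nu$ is cofinal in $\nu$, it contains all of its sufficiently large limit
points, and $\bigcup_{\lambda\in B_\nu}T_\lambda=T_\nu$.

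\hd{Proof of Claim.}
Let $X_\gamma=\ran(h_\gamma)$, as in the proof of Lemma 1.3. Starting from any
$\gamma_0\in\cA$, choose $\gamma_0<\gamma_1<\cdots$ so that $X_{\gamma_{i+1}}$
satisfies (i) and contains $\gamma_i$ and $\cA\res\gamma_i$. In the case of
(iv), let it also contain a generator above $\gamma_i$. In the case of (iii),
we have $\crit(F)\ge\kappa$ and $h_{\gamma_i}\in\cN$, so
$\theta=\sup(X_{\gamma_i}\cap\zeta)<\zeta$. Let $X_{\gamma_{i+1}}$ then contain
$y$ and $\theta'$ as in (Q) for this $\theta$ and $x=S_{\gamma_i}$, together
with a set verifying $\psi(y,\theta')$.

By Lemma 1.3, $\gamma=\sup_i\gamma_i$ is below the height of $\cA$. The
structure $\cA\res\gamma$ is amenable, so
$X_\gamma=\Hull_1^{\cA\res\gamma}(\kappa\cup p)\prec_{\Sigma_1}\cA\res\gamma$.
Thus $X_\gamma$ is suitable, and $\ell(X_\gamma)<\nu$ because
$X_\gamma\cap\nu$ is bounded in $\nu$. These sets $X_\gamma$ exhaust $\cA$,
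which gives the first and third assertions.

Fix $\lambda_0\in B_\nu$ with $X^{\lambda_0}$ suitable. For
$\lambda'\in B_\nu-\lambda_0$, the set $X^{\lambda'}$ inherits (i) from
$X^{\lambda_0}$, and it satisfies (ii)--(iv) because it is isomorphic to
$\cA_{\lambda'}$. Conditions (i)--(iv) pass to unions of chains of
$\Sigma_0$-elementary substructures. So if $\lambda\in\lim(B_\nu)$ is above
$\lambda_0$, then $X=\bigcup_{\lambda'\in B_\nu\cap\lambda}X^{\lambda'}$ is
suitable, with $\ell(X)=\lambda$. Hence $\lambda\in B_\nu$.
\done{Claim}

The function $m_\nu:B_\nu\to\kappa$ is non-decreasing, and by the Claim it has
no largest value. So $R_\nu$ is cofinal in $\nu$ and $\ot(R_\nu)\le\kappa$. If
$\lambda\in\lim(R_\nu)$ is large enough, then $\lambda\in B_\nu$. For
$\lambda'\in B_\nu\cap\lambda=B_\lambda$ we have
$m_\nu(\lambda')<m_\nu(\lambda)$, so $m_\nu(\lambda')\in T_\lambda$, and so
$m_\lambda(\lambda')=m_\nu(\lambda')$. Therefore $R_\lambda=R_\nu\cap\lambda$.
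\done{Lemma 1.6}

We come to the main case. Fix $\nu\in\Gamma^\kappa_\lift$. Let $F=E_\beta$ be
the last extender of $\cN_\nu$, and let $\mu=\crit(F)$. As $\mu^+\le\kappa$,
the extender $F$ is total. Let $j:\LE\to W$ be its ultrapower map, and put
$U=j(J_{\mu^+})$. By coherence, $W$ agrees with $\LE$ below $\beta$, and
$\beta$ is a cardinal of $W$. So
\[
\nu=(\kappa^+)^W\le\beta\le j(\mu).
\]
For $\delta\in\Gamma_\mu\cup\{\mu^+\}$, $\kappa\le\eta\le\beta$, and finite
$s\subseteq\beta$, let
\[
Y(\delta,\eta,s)=\{j(f)(a,s)\mid f\in J_\delta\text{ is a function on }
\mu^{<\omega}\times[\mu]^{<\omega},\ a\in\eta^{<\omega}\}.
\]
Since $J_\delta\prec J_{\mu^+}$, these functions $f$ are closed under
composition with the Skolem functions of $J_{\mu^+}$. So
$Y(\delta,\eta,s)\prec U$. This substructure includes $\eta\cup s$, and hence
includes $J_\kappa$. To say that $\eta\cup s$ generates $F$ is to say that
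$Y(\mu^+,\eta,s)=U$.

If $\varepsilon<\mu^+$ and $e\in J_{\mu^+}$ maps $\mu$ onto $J_\varepsilon$,
then $j\res J_\varepsilon$ is the map $e(\alpha)\mapsto j(e)(\alpha)$. So
\[
j\res J_\varepsilon\in Y(\mu^+,\eta,s)\subseteq W. \tag{$**$}
\]

\hd{Lemma 1.7.}
\begin{itemize}
\item[(a)] There is a finite $s\subseteq[\kappa,\beta)$ such that
$\kappa\cup s$ generates $F$, and such that for each $\xi\in s$ the extender
$F_\xi=F\res(\xi\cup(s-(\xi+1)))$ belongs to $J_\beta$.
\item[(b)] There is a function $f_0:\mu\to\mu$ with $j(f_0)(\mu)\ge\kappa$.
\end{itemize}

\hd{Proof of 1.7.}
\hd{Clause (a).}
If $\gen(F)=\kappa$, take $s=\emptyset$. Otherwise, $\cN_\nu$ has type II and
$\rho_1(\cN_\nu)=\kappa$. Let $s$ and $\tau$ be as in (C). It suffices to show
that $\tau\le\kappa$, for then $s-\kappa$ works.

Suppose that $\tau>\kappa$, and let $\cA=\cA_0(\cN_\nu)$. Since $\tau$ is a
limit ordinal, there is $\eta\in[\kappa,\tau)$ such that $Y=Y(\mu^+,\eta,s)$
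contains $p_1(\cA)$ and the constants of $\cA$. We use two features of the
amenable coding \cite[2.9--2.10]{St}. First, the levels at which the fragments
$F\cap([\gen(F)]^{<\omega}\times J_\varepsilon)$ appear, for
$\varepsilon<\mu^+$, are cofinal in $\beta$. Second, each $\cA\res\gamma$ with
$\gamma<\beta$ is definable in $U$ from $\gamma$, the constants, and some
$j\res J_\varepsilon$. So by $(**)$, $\cA\res\gamma\in Y$ for cofinally many
$\gamma<\beta$. Hence $Y$ includes
$\Hull_1^\cA(\kappa\cup p_1(\cA))=J_\beta$. Then $\eta\cup s$ generates $F$,
contrary to the minimality of $\tau$.

\hd{Clause (b).}
Suppose not, and let $\theta=\sup\{j(g)(\mu)\mid g:\mu\to\mu\}\le\kappa$.
Consider $f:[\mu]^{<\omega}\to\mu$ and $a\in[\theta]^{<\omega}$. Choose $g$
with $a\subseteq j(g)(\mu)$, and put
\[
g'(\alpha)=\sup\{f(u)+1\mid u\in[g(\alpha)]^{<\omega}\}.
\]
Then $j(f)(a)<j(g')(\mu)\le\theta$. It follows that the ultrapower map of
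$F\res\theta$ sends $\mu$ to $\theta$. The factor map into $W$ is the identity
on $\theta$, so this ultrapower includes $J_\theta$.

Since $\mu$ is inaccessible, the functions $\alpha\mapsto|V_{g(\alpha)}|^+$ map
$\mu$ into $\mu$. So $W\models|V_\eta|<\theta$ for every $\eta<\theta$. As
$H_\kappa=J_\kappa\subseteq W$, induction gives $V_\eta^W=V_\eta$ for
$\eta<\theta$. Hence $V_\theta=H_\theta=J_\theta$, and $F\res\theta$ witnesses
that $\mu$ is superstrong. A superstrong cardinal is a limit of Woodin
cardinals \cite[\S26]{K}. So $J_\mu=V_\mu$ has a Woodin cardinal, contrary to
$1$-smallness.
\done{Lemma 1.7}

Fix $s$ and $f_0$ as in Lemma 1.7. For $\delta\in\Gamma_\mu$, put
\[
Y_\delta=Y(\delta,\kappa,s),\qquad\lambda_\delta=\sup(Y_\delta\cap\nu),
\]
and let $D_\nu=\{\lambda_\delta\mid\delta\in\Gamma_\mu\}$. By $(**)$,
$Y_\delta$ belongs to $W$ and has size $\kappa$ there, so $\lambda_\delta<\nu$.
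The sets $Y_\delta$ form a continuous chain with union $U$. Thus
$\delta\mapsto\lambda_\delta$ is non-decreasing, continuous, and cofinal in
$\nu$. So $\ot(D_\nu)=\cf(\nu)=\mu^+\le\kappa$. Since $\kappa$ and $\nu$ were
arbitrary, we have shown in particular that, for every uncountable cardinal
$\alpha$,
\[
\text{every member of $\Gamma_\alpha$ of cofinality $\omega$ lies in }
\Gamma^\alpha_\hull\subseteq\Lambda_\alpha. \tag{$\dagger$}
\]

The next definition refers to $\lambda$ alone, and not to $\nu$.

\hd{Definition 1.8.}
Let $\lambda\in\Lambda_\kappa$. For $r\subseteq p_\lambda$ and
$\alpha<\kappa$, let $g_r(\alpha)$ be the least ordinal $\ge\kappa$ in
$\Hull_1^{\cA_\lambda}(\alpha\cup r)$, or the height of $\cA_\lambda$ if there
is none. Call $(\alpha,r)$ a {\bf break} for $\lambda$ if $\alpha$ is an
uncountable cardinal and $g_r(\alpha+1)<g_r(\alpha)$.

Given a break $(\alpha,r)$, let $\pi:\cB\to\cA_\lambda$ invert the collapse of
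$\Hull_1^{\cA_\lambda}(\alpha\cup r)$. Let $D(\lambda,\alpha,r)$ be the set of
the ordinals
\[
\sup\bigl(\lambda\cap\{\pi(f)(a,p_\lambda-r)\mid
f\in J_\varepsilon^\cB,\ a\in\kappa^{<\omega}\}\bigr)
\]
for $\varepsilon\in\Gamma_\alpha\cap(\alpha^+)^\cB$. Here $f$ ranges over
functions on $\alpha^{<\omega}\times[\alpha]^{<\omega}$, and undefined values
are ignored.

\bigskip

Each $g_r$ is non-increasing and takes ordinal values, and $p_\lambda$ is
finite. So there are only finitely many breaks for $\lambda$.

\hd{Lemma 1.9.}
Every sufficiently large $\lambda\in\lim(D_\nu)$ of cofinality $\omega$ belongs
to $\Lambda_\kappa$, and has a break $(\mu,r)$ such that
$D_\nu\cap\lambda=D(\lambda,\mu,r)$.

\hd{Proof of 1.9.}
Choose $\delta_0\in\Gamma_\mu$ such that $f_0\in J_{\delta_0}$, and such that
$Y_{\delta_0}$ contains $\kappa$ and each $F_\xi$. Let
$\lambda>\lambda_{\delta_0}$ be a member of $\lim(D_\nu)$ of cofinality
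$\omega$, and let $\delta\in\Gamma_\mu$ be least with
$\lambda_\delta\ge\lambda$. Then $\delta>\delta_0$ and
\[
D_\nu\cap\lambda=\{\lambda_\varepsilon\mid
\varepsilon\in\Gamma_\mu\cap\delta\}.
\]
By continuity, $\lambda_\delta=\lambda$ and $\cf(\delta)=\omega$. So
$\delta\in\Lambda_\mu$ by $(\dagger)$. Put $\cB=\cA_\delta$ and $p=p_\delta$.
Thus $\cB=\Hull_1^\cB(\mu\cup p)$ and $(\mu^+)^\cB=\delta$. Let
\[
q=s\cup j(p),\qquad Z=\Hull_1^{j(\cB)}(\kappa\cup q).
\]
Note that $Z\in W$, that $s\subseteq j(\mu)$, and that the members of $j(p)$
are $\ge j(\mu)$. Since $\mu\cup p$ generates $\cB$, we have
$j[\cB]\subseteq Z$. Since $J_\delta\subseteq\cB$, it follows that
$Y_\delta\subseteq Z$.

\hd{Claim 1.}
$Z\cap\nu=Y_\delta\cap\nu=\lambda$.

\hd{Proof of Claim 1.}
The second equality holds because $\kappa+1\subseteq Y_\delta\prec U$, which
makes $Y_\delta\cap\nu$ transitive. Let $\eta\in Z\cap\nu$. Say that $\eta$ is
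the unique solution in $j(\cB)$ of a $\Sigma_1$ formula $\varphi(v,a,s,j(p))$,
where $a\in\kappa^{<\omega}$. By Lemma 1.3, the height of $\cB$ has cofinality
$\omega$, so $j$ maps $\cB$ cofinally into $j(\cB)$. Hence $\eta$ is already
the unique solution in $j(\cB\res\gamma)$ for some $\gamma\in\cB$.

For $(u,u')\in\mu^{<\omega}\times[\mu]^{<\omega}$, let $f(u,u')$ be the least
$v<\mu$ with $\cB\res\gamma\models\varphi(v,u,u',p)$, or $0$ if there is none.
Then $f\in\cB$ by amenability. Since $f\subseteq J_\mu$, acceptability gives
$f\in J_\delta$. So $\eta=j(f)(a,s)\in Y_\delta$.
\done{Claim 1}

\hd{Claim 2.}
The witnesses for $q$ over $j(\cB)$ belong to $Z$.

\hd{Proof of Claim 2.}
The witnesses at members of $j(p)$ are the images of the witnesses for $p$ over
$\cB$, so they lie in $j[\cB]$. Let $\xi\in s$ and $s'=s-(\xi+1)$. Put
$T=\Th_1^\cB(\mu,p)$, so that $T\in J_{\mu^+}\subseteq Y_\delta$. For
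$a\in\xi^{<\omega}$ and $\varphi$ in $\Sigma_1$,
\[
j(\cB)\models\varphi[a^\frown s',j(p)]\iff(\varphi,a^\frown s')\in j(T).
\]
The right side is decided by $F_\xi$. So the witness at $\xi$ is definable in
$U$ from $F_\xi$, $T$, $\xi$ and $s$. It therefore belongs to
$Y_\delta\subseteq Z$.
\done{Claim 2}

By the elementarity of $j$, both (A) and Lemma 1.4 hold in $W$. There,
$j(\cB)$ is a coding structure of the level $j(\cN_\delta)$, and $Z$ is
decodable because $Z\prec_{\Sigma_1}j(\cB)$. By Claim 1, $\ell(Z)=\lambda$. So
by Claim 2 and Lemma 1.4, $W$ satisfies that $\lambda\in\Lambda_\kappa$ and
$(Z,q)\cong(\cA_\lambda,p_\lambda)$. The level $\cN_\lambda^W$ has height less
than $(\kappa^+)^W=\nu$, so it is $\cN_\lambda$. Thus
$\lambda\in\Lambda_\kappa$, and there is a $\Sigma_1$-elementary map
\[
k:\cA_\lambda\to j(\cB)
\]
with $\ran(k)=Z$, $k\res\lambda=\mathrm{id}$, and $k(p_\lambda)=q$.

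Put $r=k^{-1}(j(p))$ and $\pi=k^{-1}\circ(j\res\cB)$. Then
$\pi:\cB\to\cA_\lambda$ is $\Sigma_1$-elementary, it is the identity on $\mu$,
and $\pi(p)=r$. So $\pi$ is the inverse of the collapse of
$\Hull_1^{\cA_\lambda}(\mu\cup r)$. Applying $k^{-1}$ to
$\kappa\le j(f_0)(\mu)<j(\mu)$ gives
\[
\kappa\le\pi(f_0)(\mu)<\pi(\mu).
\]
Now $\pi(\mu)$ is the least ordinal $\ge\mu$ in $\ran(\pi)$, so
$g_r(\mu)=\pi(\mu)$. On the other hand,
$\pi(f_0)(\mu)\in\Hull_1^{\cA_\lambda}((\mu+1)\cup r)$. Hence
$g_r(\mu+1)<g_r(\mu)$, and $(\mu,r)$ is a break.

Finally, let $\varepsilon\in\Gamma_\mu\cap\delta$. For the relevant
$f\in J_\varepsilon$ and $a\in\kappa^{<\omega}$,
\[
k\bigl(\pi(f)(a,p_\lambda-r)\bigr)=j(f)(a,s).
\]
Since $k\res\lambda=\mathrm{id}$ and $Y_\varepsilon\cap\nu\subseteq\lambda$,
the ordinal that Definition 1.8 associates with $\varepsilon$ is
$\lambda_\varepsilon$. So $D(\lambda,\mu,r)=D_\nu\cap\lambda$.
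\done{Lemma 1.9}

To finish, let $\Gamma=\Gamma_\kappa$. For $\lambda\in\Lambda_\kappa$, let
\[
\cD_\lambda=\{R_\lambda\}\cup
\{D(\lambda,\alpha,r)\mid(\alpha,r)\text{ is a break for }\lambda\},
\]
and let $\cD_\lambda=\emptyset$ for all other $\lambda$. These sets are finite.
We have defined $D_\nu$ for $\nu\in\Gamma^\kappa_\lift$; put $D_\nu=R_\nu$ for
$\nu\in\Gamma^\kappa_\hull$. Lemmas 1.6 and 1.9 give the hypothesis of
Lemma 1.1, and so $\square_{\kappa,<\omega}$ holds.
\done{Theorem 1}

\hd{Remark.}
We used $1$-smallness only in Lemma 1.7(b), and there only to know that $\LE$
has no superstrong cardinal.

\end{document}
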